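# Local limits of energy fluxes of infinitely divisible random fields: sharp conditions and functional convergence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Márquez-Urbina and Sauri proved finite-dimensional limit theorems for the flux of a Lévy-driven field through a shrinking surface. They assumed a gentle ambit set, a $C^2$ nonlinearity, and noise that has finite variation, a Gaussian part, or power-law small jumps of index greater than one. We prove the limit theorem for every bounded ambit set of finite perimeter, under a general domain-of-attraction condition, and for merely differentiable nonlinearities. We show that neither the geometric nor the probabilistic condition can be weakened. We also prove convergence of the flux as a process in the radius.

## 1. Introduction

### 1.1 Setting

Let $d\ge2$, and let $L$ be an $\mathbb R^m$-valued homogeneous Lévy basis on $\mathbb R^d$, defined on a complete probability space $(\Omega,\mathcal F,\mathbb P)$. Thus $\mathbb Ee^{iw\cdot L(B)}=e^{|B|\psi(w)}$, where
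$$\psi(w)=i\gamma\cdot w-\tfrac12w\cdot\Sigma w+\int\big(e^{iw\cdot z}-1-iw\cdot z\,1_{|z|\le1}\big)\nu(dz).$$
We say that $L$ has *finite variation* if $\Sigma=0$ and $\int(1\wedge|z|)\,\nu(dz)<\infty$.

Let $A\subset\mathbb R^d$ be a bounded Borel set. Let $F(p,q)\in\mathbb R^{d\times m}$, with $F$ and $\nabla_pF$ continuous. We take a measurable version of
$$X(p)=\int_{A+p}F(p,q)\,L(dq).$$
A *test measure* is a finite $\mathbb R^d$-valued Borel measure $\mu$ on $\mathbb R^d$ with compact support. For $\phi:\mathbb R^d\to\mathbb R^d$ put
$$Z_r(t,\mu)=\int\big[\phi(X(rty))-\phi(X(0))\big]\cdot\mu(dy),\qquad t\ge0 .$$
Any other base point reduces to $0$ by translation.

Let $\mathfrak D$ be a bounded Lipschitz domain with boundary $M$ and outer normal $u_M$, and put $\mu_{\mathfrak D}=u_M\mathcal H^{d-1}|_M$. Then $(rt)^{d-1}Z_r(t,\mu_{\mathfrak D})$ is the flux of $\phi(X)$ through $rtM$. The choice $\phi(x)=|x|^2x$ gives the kinetic energy flux.

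### 1.2 Previous results

The strongest results I know of are Theorems 2 and 3 of Márquez-Urbina and Sauri [MS]. They take $F\in C^1$, $\phi\in C^2$ with polynomially bounded derivatives, and $\mu=f\mathcal H^{d-1}|_M$ with $f\in L^2$. They require $A$ to be compact and *gentle*, which includes having inner and outer tangent balls at almost every boundary point. They prove the following.

* Suppose that $\Sigma\neq0$ and $\alpha=2$, or that $\Sigma=0$ and the radial tails of $\nu$ satisfy $s^\alpha\rho_u(s,\infty)\to K(u)\not\equiv0$ boundedly as $s\downarrow0$, with $1<\alpha<2$. Then the finite-dimensional distributions of $r^{-1/\alpha}Z_r$ converge stably.
* If $L$ has finite variation, then $r^{-1}Z_r(t,\mu)$ converges in probability for each $t$.

Earlier, Sauri [S] treated linear $\phi$ and circles in the plane, including a Cauchy-type case with normalisation $r$. For linear $\phi$ and strictly $1$-stable $L$, see also [MS, Remark 2].

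### 1.3 New results

Let $\xi_r$ have the law of $L(B)$ with $|B|=r$. Our condition on $L$ and on a normalisation $a_r>0$ is the following.

> **(D)** As $r\downarrow0$, $\ r/a_r\to\kappa\in[0,\infty)$ and $\xi_r/a_r$ converges in law to some $\xi_*$. The trivial case in which both $\kappa=0$ and $\xi_*=0$ is excluded.

Write $\psi_*$ and $\nu_*$ for the exponent and Lévy measure of $\xi_*$. By Lemma 1 below, $a_r$ varies regularly with index $1/\alpha$ for some $\alpha\in[1,2]$, and $\xi_*$ is strictly $\alpha$-stable. Constants count as strictly $1$-stable.

If $A$ has finite perimeter, let $\partial^*A$ be its reduced boundary, $n$ its outer normal, and $\sigma=\mathcal H^{d-1}|_{\partial^*A}$. Let $\Lambda$ be a Lévy basis on $\partial^*A\times\mathbb R$, independent of $\mathcal F$, with exponent $\psi_*$ and control measure $\pi=\sigma(dx)\,ds$. Define
$$\Delta(x,s;y)=1_{\{s<y\cdot n(x)\}}-1_{\{s<0\}},$$
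$$Y(y)=\int F(0,x)\,\Delta(x,s;y)\,\Lambda(dx,ds),\qquad Gy=\int_A(y\cdot\nabla_p)F(0,q)\,L(dq),$$
$$Z(t,\mu)=\int\Big[D\phi(X(0))\big(Y(ty)+\kappa t\,Gy\big)\Big]\cdot\mu(dy).$$

**Theorem 1 (limit theorem).** *Let $A$ have finite perimeter and let (D) hold. Let $\phi$ be Borel, of polynomial growth, and almost surely differentiable at $X(0)$. Then $Z_r(t,\mu)/a_r\to Z(t,\mu)$ $\mathcal F$-stably in law, jointly for any finitely many pairs $(t,\mu)$.*

For convergence of paths we use two further conditions.

> **(N)** For $\sigma$-a.e. $x$, $\ |\mu|\{y:y\cdot n(x)=c\}=0$ for all $c\ne0$.
>
> **(U)** $|\psi(w)|\le C|w|\,a_r/r$ for $1\le|w|\le1/a_r$ and all small $r$.

Condition (N) holds for every $A$ if $|\mu|$ charges no hyperplane, for instance for the flux through a strictly convex surface. Condition (U) is automatic if $\alpha>1$ or $\kappa>0$.

**Theorem 2 (functional convergence).** *In Theorem 1, let $\phi$ also be continuous, and fix $\mu$. Assume that $\nu_*=0$ or that (N) holds. If $\alpha=1$ and $L$ has infinite variation, assume also (U) and that $\phi$ has a locally Lipschitz derivative.*

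*Then $Z_r(\cdot,\mu)$ has a càdlàg modification, $Z(\cdot,\mu)$ has a continuous modification, and $Z_r(\cdot,\mu)/a_r\to Z(\cdot,\mu)$ $\mathcal F$-stably in the Skorokhod space $D[0,\infty)$.*

**Theorem 3 (necessity).** *Let $\phi(x)=x$.*

*(a) Assume (D), with $\xi_*$ not concentrated on an affine hyperplane. Let $A$ be any bounded Borel set such that $F(0,q)$ has rank $d$ for all $q\in\partial A$. If $Z_r(1,\mu_{\mathfrak D})/a_r$ is tight as $r\downarrow0$ for one bounded Lipschitz domain $\mathfrak D$, then $A$ has finite perimeter.*

*(b) Let $L$ and $a_r>0$ be arbitrary, and let $\mathfrak D=(-\frac12,\frac12)^d$. Suppose that $Z_r(1,\mu_{\mathfrak D})/a_r$ converges in law for every box $A$ and every smooth $F$, and that at least one limit is not $0$. Then (D) holds.*

**Comparison with [MS].** Compact gentle sets have finite perimeter [KR]. The assumptions of [MS] on $L$ imply (D) with $a_r=r^{1/\alpha}$ or $a_r=r$ [MS, Lemma 8]. In the finite variation case $Z$ is $\mathcal F$-measurable, so stable convergence is convergence in probability. Hence Theorem 1 contains both main theorems of [MS].

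New cases include the following.

* Compact ambit sets of positive volume and empty interior, such as a ball with a dense family of small balls removed.
* Slowly varying corrections to power-law tails of $\nu$.
* Pure-jump noise with a Gaussian limit, such as $\nu(dz)=|z|^{-3}\log^{-2}(1/|z|)\,dz$ near $0$, with $a_r^2=r/\log(1/r)$.
* The whole critical case $\alpha=1$ of (D), with nonlinear $\phi$. An example is $\nu(dz)=z^{-2}1_{(0,1)}(z)\,dz$, with $a_r=r\log(1/r)$.

Point masses are test measures, so Theorem 1 also identifies the tangent field of $\phi(X)$. Theorems 2 and 3 have no counterpart in [MS].

Condition (N) cannot simply be dropped, as Section 8 shows. I do not claim that the extra hypotheses of Theorem 2 at $\alpha=1$ are necessary.

**Method.** The proof in [MS] applies a Steiner formula to a tube of volume $O(r)$ around $\partial A$. For a set of finite perimeter, $\partial A$ may have positive volume, so there is no such tube. We use instead an isoperimetric bound (Lemma 3) and the variation of $1_A$ along rays (Lemma 4).

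**Conventions.** Constants $C$ do not depend on small $r$. All stochastic integrands are bounded and supported on a set of finite control measure. The Lévy–Itô decomposition splits such an integral into a drift, an $L^2$ integral and finitely many jumps. This gives measurable versions and the stochastic Fubini theorem, which we use freely. We also use $\log\mathbb E\exp(i\int g\cdot dL)=\int\psi(g(q))\,dq$ from [RR].

## 2. The noise

Let $L^\circ$ be $L$ with its jumps of norm greater than $1$ removed, and let $\psi^\circ$ be its exponent. Then $\psi-\psi^\circ$ is bounded, and $|\psi^\circ(w)|\le C|w|$ for $|w|\le1$.

The basis $L^\circ/a_r$ has control measure and exponent
$$\pi_r(dq)=dq/r,\qquad\psi_r(w)=r\psi^\circ(w/a_r).$$
Under (D), $\psi_r\to\psi_*$ locally uniformly. Let $\Sigma_r$ and $\nu_r$ be the Gaussian matrix and Lévy measure of $\psi_r$. Let $\gamma_r(\tau)$ be its drift when jumps of norm at most $\tau$ are compensated. Put $h_r(u)=\sup_{|w|\le u}|\psi_r(w)|$.

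We need two standard facts. First, the square root of the modulus of a characteristic exponent is subadditive, so
$$h_r(cu)\le(1+c)^2h_r(u).\tag{1}$$
Second,
$$\frac{\operatorname{tr}\Sigma_r}{\tau^2}+\int\Big(1\wedge\frac{|z|^2}{\tau^2}\Big)\nu_r(dz)+\frac{|\gamma_r(\tau)|}\tau\le Ch_r(1/\tau).\tag{2}$$
To bound the first two terms, average $-\operatorname{Re}\psi_r$ over the ball of radius $1/\tau$. The Lévy–Khintchine formula then bounds the third.

The next lemma is classical in nature; see [I] for $m=1$.

**Lemma 1.** *Assume (D). Then $a_r\to0$, and $a_{cr}/a_r\to c^{1/\alpha}$ for all $c>0$ and some $\alpha\in[1,2]$. The law of $\xi_*$ is strictly $\alpha$-stable. Moreover:*

*(a) For each $\beta\in(0,1)$, $\ h_r(u)\le Cu^\beta$ for $u\le1$.*

*(b) Condition (U) is equivalent to $h_r(u)\le Cu$ for $u\le1$. It holds if $\alpha>1$ or $\kappa>0$.*

*(c) If $\kappa>0$, then $\Sigma=0$. If $L$ has finite variation, then $\kappa>0$.*

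*(d) If $\alpha>1$ or $L$ has finite variation, then $\int_{|z|>1}|z|\,\nu_r(dz)\le C$.*

*Proof.* Let $h(u)=\sup_{|w|\le u}|\psi^\circ(w)|$, so that $h_r(u)=rh(u/a_r)$. For $u\le a_r$ we have $h_r(u)\le Cur/a_r\le Cu$. Since $\psi-\psi^\circ$ and $r/a_r$ are bounded, the equivalence in (b) follows.

Suppose $\kappa>0$. Then $a_r\sim r/\kappa$, so $\alpha=1$. The local boundedness of $h_r$ gives $h(u)\le Cu$ for all $u$. Hence $h_r(u)\le Cu$ and $\Sigma=0$.

Suppose $\kappa=0$. Then $\psi_*\not\equiv0$, which forces $a_r\to0$. For every $u>0$,
$$rh(u/a_r)\to\sup_{|w|\le u}|\psi_*(w)|\in(0,\infty).$$
A monotone function $h$ with this property is regularly varying, and the limit has the form $c_0u^\alpha$ [BGT, §1.10]. Here $0<\alpha\le2$, because $\psi_*$ is continuous and grows at most quadratically.

Inverting $h(1/a_r)\sim c_0/r$ gives the regular variation of $a_r$, and $r/a_r\to0$ gives $\alpha\ge1$. Potter's bounds give
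$$h_r(u)\le C_\beta u^\beta\qquad(a_r\le u\le1,\ \beta<\alpha).\tag{3}$$
This proves (a) and (b). In both cases, replacing $r$ by $cr$ in $\psi_r\to\psi_*$ gives $\psi_*(w)=c\psi_*(c^{-1/\alpha}w)$, which is strict stability.

If $\alpha>1$, then (2) and (3) give $\nu_r(|z|>\tau)\le C\tau^{-\beta}$ for some $\beta>1$ and $1\le\tau\le1/a_r$. The tail vanishes for larger $\tau$, so (d) holds.

If $L$ has finite variation, then $|\psi(w)|\le C(1+|w|)$, so $\kappa=0$ would force $\psi_*=0$. Also $\int|z|\,\nu_r(dz)\le Cr/a_r\le C$. ∎

## 3. Geometry

In Sections 3–7, $A$ has finite perimeter and $\lambda$ is a probability measure supported in $\{|y|\le R\}$. Put
$$\Delta_r(q,y)=1_A(q-ry)-1_A(q).$$
We use three facts from [AFP, Chapter 3]:

* $|\partial^*A|=0$.
* $\int_A\nabla g\,dq=\int g\,n\,d\sigma$ for $g\in C_c^1$.
* With $\theta=(d-1)/d$, every open ball $B'$ satisfies
$$\min\big(|B'\cap A|,|B'\setminus A|\big)^\theta\le C\sigma(B').\tag{4}$$

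The next lemma is a localised form of results of Galerne [G] (two points) and Kiderlen and Rataj [KR] (dilations by finite sets). We give a direct proof.

**Lemma 2.** *For all $y,y'$,*
$$\int|\Delta_r(q,y)-\Delta_r(q,y')|\,d\pi_r\le\int|(y-y')\cdot n|\,d\sigma.\tag{5}$$
*Let $y_1,\dots,y_N\in\mathbb R^d$, let $g$ be continuous, and let $\Theta:\{-1,0,1\}^N\to\mathbb R$ satisfy $\Theta(0)=0$. Then*
$$\int g(q)\,\Theta\big((\Delta_r(q,y_i))_i\big)\,d\pi_r\to\int g(x)\,\Theta\big((\Delta(x,s;y_i))_i\big)\,d\pi .$$
*In particular, the left side of (5) converges to the right side.*

*Proof.* Put $\varrho=(y-y')\cdot n$ and $m_r=(\Delta_r(\cdot,y)-\Delta_r(\cdot,y'))\pi_r$. For $g\in C_c^1$, the Gauss–Green formula gives
$$\int g\,dm_r=\int_0^1\!\!\int g\big(x+ry'+ur(y-y')\big)\varrho(x)\,\sigma(dx)\,du .$$
Thus $m_r$ is an average of translates of $\varrho\sigma$ by vectors of length $O(r)$. This proves (5).

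The positive and negative parts $m_r^\pm$ are dominated by the same averages of $\varrho^\pm\sigma$. Any subsequential weak limits $m^\pm$ therefore satisfy $m^\pm\le\varrho^\pm\sigma$ and $m^+-m^-=\varrho\sigma$. This forces equality, so
$$m_r^+\to\varrho^+\sigma\quad\text{weakly}.\tag{6}$$

Set $y_0=0$. For a nonempty proper subset $I$ of $\{0,\dots,N\}$, let $m_{r,I}$ be the restriction of $\pi_r$ to the set of $q$ with $\{i:q-ry_i\in A\}=I$. These measures have bounded mass and a common compact support. Pass to a subsequence along which they all converge.

By (6), the limits have densities $b_I\ge0$ with respect to $\sigma$. For $\sigma$-a.e. $x$, writing $c_i=y_i\cdot n(x)$,
$$\sum_{I\ni i,\ I\not\ni j}b_I(x)=(c_i-c_j)^+\qquad\text{for all }i,j.$$
Hence $b_I(x)=0$ unless $\min_Ic>\max_{I^c}c$. If this inequality holds, choose $i\in I$ and $j\notin I$ attaining the minimum and the maximum. Then $I$ is the only set satisfying the inequality that contains $i$ and not $j$. Therefore, in all cases,
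$$b_I(x)=\big(\min\nolimits_Ic-\max\nolimits_{I^c}c\big)^+=\big|\{s:\{i:s<c_i\}=I\}\big| .$$
The limit does not depend on the subsequence. The set $I$ determines the argument of $\Theta$ in the same way on both sides, and the empty and full sets contribute nothing. Summing over $I$ finishes the proof. ∎

For a bounded Borel function $f:\mathbb R^d\to\mathbb R^d$, define
$$k_r(q)=\int\Delta_r(q,y)f(y)\,\lambda(dy),\qquad v_r(q)=\int|\Delta_r(q,y)|\,\lambda(dy)\le1 .$$
Define $k(x,s)$ and $v(x,s)$ in the same way from $\Delta$.

**Lemma 3.** *Let $\beta>\theta$.*

*(a) $\int v_r^\theta\,d\pi_r\le C$. Consequently $\int_{\{v_r\le\eta\}}v_r^\beta\,d\pi_r\le C\eta^{\beta-\theta}$ for $\eta>0$.*

*(b) If $\Gamma$ is compact and disjoint from $\partial^*A$, then $\int_\Gamma v_r^\beta\,d\pi_r\to0$.*

*(c) Let continuous functions $\Theta_r$ converge locally uniformly to $\Theta$, with $|\Theta_r(q,k)|\le C|k|^\beta$ on bounded sets. Then*
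$$\int\Theta_r(q,k_r(q))\,d\pi_r\to\int\Theta(x,k(x,s))\,d\pi .$$

*Proof.* (a) Tile $\mathbb R^d$ by cubes $Q$ of side $r$. Let $Q^*$ be the concentric open ball of radius $(R+\sqrt d)r$. Suppose $q\in Q$, $|y|\le R$ and $\Delta_r(q,y)\neq0$. Then one of $q$ and $q-ry$ lies in $Q^*\cap A$, and the other lies in $Q^*\setminus A$. Hence
$$\int_Qv_r\,dq\le2\min\big(|Q^*\cap A|,|Q^*\setminus A|\big).$$
By Hölder's inequality and (4),
$$\int_Qv_r^\theta\,dq\le|Q|^{1-\theta}\Big(\int_Qv_r\,dq\Big)^\theta\le Cr\,\sigma(Q^*).$$
The balls $Q^*$ have bounded overlap, so summing over $Q$ proves (a).

For (b) and (c), we first show that the image of $v_r\pi_r$ under $q\mapsto(q,k_r,v_r)$ converges weakly to the image of $v\pi$ under $(x,s)\mapsto(x,k,v)$. All these measures live on one compact set, so it suffices to test against a continuous function of $q$ times a monomial in $(k,v)$.

Expand the monomial and the weight $v_r$ as a multiple $\lambda$-integral. For fixed $y_1,y_2,\dots$, the $\pi_r$-integral converges by Lemma 2, and it is uniformly bounded by (5). Dominated convergence proves the claim.

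(b) The portmanteau theorem gives $\int_\Gamma v_r\,d\pi_r\to0$. Now use $v_r^\beta\le\eta^{\beta-\theta}v_r^\theta+v_r/\eta$ and (a).

(c) Let $\chi_\eta$ be a continuous cutoff equal to $0$ on $[0,\eta/2]$ and to $1$ on $[\eta,\infty)$. The claim, applied to $\Theta\chi_\eta(v)/v$, gives the convergence with the cutoff inserted. Removing the cutoff costs at most $C\eta^{\beta-\theta}$ on the left, by (a). It costs at most $C\eta^\beta$ on the right, since $\pi(v>0)<\infty$. Let $\eta\to0$. ∎

Let $\mathbb T=\mathbb Q\cap[0,1]$. For an interval $J\subset[0,1]$ with rational endpoints, let $V_r^J(q,y)$ be the variation of $t\mapsto1_A(q-rty)$ over $J\cap\mathbb T$. Put $V_r^J(q)=\int V_r^J(q,y)\,\lambda(dy)$, and omit the superscript when $J=[0,1]$. Applying (5) to increasing finite subsets of $J\cap\mathbb T$ and using monotone convergence gives
$$\int V_r^J(q,y)\,d\pi_r\le|J|\int|y\cdot n|\,d\sigma.\tag{7}$$
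Given $N$, put $t_j=j/N$ and $J_j=[t_{j-1},t_j]$.

**Lemma 4.** *(a) $V_r(q)/r\to0$ in Lebesgue measure. Moreover,*
$$\int(V_r-1)^+d\pi_r\to0,\qquad\lim_{\eta\downarrow0}\limsup_{r\downarrow0}\int_{\{V_r\le\eta\}}V_r\,d\pi_r=0 .$$

*(b) The numbers $\omega_N=\limsup_{r\downarrow0}\int\max_jV_r^{J_j}\,d\pi_r$ are bounded. If (N) holds with $\lambda$ in place of $|\mu|$, then $\omega_N\to0$.*

*Proof.* For $J=[t',t'']$, put
$$v_r^J(q)=\int|\Delta_r(q,t''y)-\Delta_r(q,t'y)|\,\lambda(dy)\le V_r^J(q).$$
By Lemma 2, $\int v_r^J\,d\pi_r$ converges to the $\lambda$-integral of the right side of (7). Hence
$$\int(V_r^J-v_r^J)\,d\pi_r\to0.\tag{8}$$

(a) The two displayed limits follow from (8), the bound $v_r\le1$, and Lemma 3(a). By (8) and Lemma 3(b), $\int_\Gamma(V_r/r)\,dq\to0$ for every compact $\Gamma$ disjoint from the null set $\partial^*A$. The functions $V_r$ vanish outside a fixed ball, so convergence in measure follows.

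(b) Boundedness follows from (7). By (8), we may replace $V_r^{J_j}$ by $v_r^{J_j}$ in the definition of $\omega_N$. Since $\pi_r(V_r>\eta)\le C/\eta$, the Cauchy–Schwarz inequality gives
$$\int\max_jv_r^{J_j}d\pi_r\le\int_{\{V_r\le\eta\}}V_r\,d\pi_r+\Big(\frac C\eta\int\sum_j(v_r^{J_j})^2d\pi_r\Big)^{1/2}.$$
By Lemma 2 and dominated convergence, the last integral tends to $\int\sum_j(v^{J_j})^2d\pi$, where $v^J$ is defined from $\Delta$.

The map $t\mapsto\Delta(x,s;ty)$ is monotone, so $\sum_jv^{J_j}\le1_{|s|\le R}$. Also,
$$v^{J_j}(x,s)\le\lambda\{y:\ y\cdot n(x)\ne0,\ s/(y\cdot n(x))\in J_j\}.$$
By (N), for $\pi$-a.e. $(x,s)$ the right side is the mass of $J_j$ under a finite measure without atoms. So $\max_jv^{J_j}\to0$ a.e., and $\int\sum_j(v^{J_j})^2d\pi\to0$ as $N\to\infty$. Finally let $\eta\to0$ and use (a). ∎

## 4. A maximal inequality

For a function $g$ on $\mathbb T$, write $\|g\|=\sup_{t\in\mathbb T}|g_t|$, and write $[g]$ for its variation. The next lemma combines symmetrisation, Dudley's entropy bound and the Hoffmann-Jørgensen inequality. For related results on paths of infinitely divisible processes, see [BR].

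**Lemma 5.** *Let $(E,\mathfrak m)$ be $\sigma$-finite. Let $g_t$, $t\in\mathbb T$, be measurable real functions on $E$ with $g_0=0$ and*
$$\mathcal Q=\int\|g\|\,[g]\,d\mathfrak m<\infty .$$
*Let $I_t$ be the integral of $g_t$ against a white noise or a compensated Poisson measure with intensity $\mathfrak m$. Then, for $p\ge2$,*
$$\mathbb E\|I\|^p\le C_p\Big(\mathcal Q^{p/2}+\int\|g\|^p\,d\mathfrak m\Big).$$
*In the Poisson case, $I$ almost surely has one-sided limits along $\mathbb T$ at every point of $[0,1]$.*

*Proof.* Let $\mathcal V(t)=\int\|g\|\operatorname{Var}_{[0,t]}(g)\,d\mathfrak m\in[0,\mathcal Q]$. Then
$$\int(g_t-g_s)^2d\mathfrak m\le2|\mathcal V(t)-\mathcal V(s)| .$$
So $\mathbb T$ is covered by at most $1+2\mathcal Q/\varepsilon^2$ balls of radius $\varepsilon$ in the $L^2(\mathfrak m)$ metric. Dudley's bound for sub-Gaussian processes [LT, Chapter 11] gives $\mathbb E\|I\|^p\le C_p\mathcal Q^{p/2}$ for white noise.

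In the Poisson case, first let $\mathfrak m$ be finite and $[g]$ bounded. The difference of two independent copies of $I$ has the law of $\sum_i\epsilon_ig(e_i)$. Here the $\epsilon_i$ are independent signs and $(e_i)$ is Poisson with intensity $2\mathfrak m$. The same entropy bound, applied conditionally on $(e_i)$, gives
$$\mathbb E\|I\|\le C\,\mathbb E\Big(\sum_i\|g(e_i)\|\,[g(e_i)]\Big)^{1/2}\le C\mathcal Q^{1/2}.$$

For independent centred random vectors $\zeta_i$ in a separable Banach space, [LT, Theorem 6.20] gives
$$\mathbb E\Big\|\sum\zeta_i\Big\|^p\le C_p\Big(\Big(\mathbb E\Big\|\sum\zeta_i\Big\|\Big)^p+\sum\mathbb E\|\zeta_i\|^p\Big).$$
Apply this on finite subsets of $\mathbb T$, writing $I$ as a sum of $l$ independent compensated integrals with intensity $\mathfrak m/l$. Conditioning on the number of Poisson points shows that $l\,\mathbb E\|\zeta_1\|^p\to\int\|g\|^pd\mathfrak m$ as $l\to\infty$. This proves the inequality.

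In general, exhaust $E$, up to a null set, by sets $E_l$ of finite measure on which $[g]$ is bounded, and use Fatou's lemma. The case $p=2$ on $E\setminus E_l$ then shows that $I$ is a uniform limit in probability of processes of bounded variation. This gives the last assertion. ∎

We apply the lemma to vector integrals coordinate by coordinate.

## 5. Linearisation

Assume (D), and put
$$\delta_r(t,y)=X(rty)-X(0),\qquad Y_r(y)=\frac1{a_r}\int F(0,q)\,\Delta_r(q,y)\,L^\circ(dq).$$
Below, $\|\cdot\|$ and $[\,\cdot\,]$ always refer to the variable $t\in\mathbb T$.

**Lemma 6.**

*(a) For $p\ge2$, $\int\|\delta_r(t,y)\|^p\lambda(dy)$ is a.s. finite and is $o_{\mathbb P}(a_r)$.*

*(b) $\int\|\delta_r(t,y)-a_rY_r(ty)-rt\,Gy\|\,\lambda(dy)=o_{\mathbb P}(r)$.*

*(c) $\int|Y_r(y)|\,\lambda(dy)=O_{\mathbb P}(1)$. If $\alpha>1$ or $L$ has finite variation, then also $\int\|Y_r(ty)\|\,\lambda(dy)=O_{\mathbb P}(1)$.*

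*Proof.* All kernels below vanish outside a fixed ball $B$. The kernel of $\delta_r(t,y)$ is
$$H_t=F(0,q)\Delta_r(q,ty)+rt\,(y\cdot\nabla_p)F(0,q)1_A(q)+r\rho_t,$$
where
$$\rho_t=\frac{F(rty,q)-F(0,q)}r\,1_A(q-rty)-t\,(y\cdot\nabla_p)F(0,q)1_A(q).$$
Write $V=V_r(q,y)$. Uniformly in $q\in B$ and $|y|\le R$,
$$\|H\|\le C(r+V\wedge1),\qquad[H]\le C(r+V),$$
$$\|\rho\|\le o(1)+C(V\wedge1),\qquad[\rho]\le C(1+V).$$
By (7), $\int V\,dq\le Cr$. Therefore, uniformly in $y$ and for $p\ge1$,
$$\int\big(\|H\|[H]+\|H\|^p\big)dq\le Cr,\qquad\int\big(\|\rho\|[\rho]+\|\rho\|\big)dq\to0.\tag{9}$$

For fixed $\varepsilon>0$, $L$ has finitely many jumps $(q_i,z_i)$ with $q_i\in B$ and $|z_i|>\varepsilon$. Given their number, the $q_i$ are uniform in $B$. By Lemma 4(a),
$$\sum_iV_r(q_i)=o_{\mathbb P}(r).\tag{10}$$

(a) Use the Lévy–Itô decomposition of $L$ at a level $\varepsilon\le1$.

* The drift contributes at most $C_\varepsilon r$ to $\|\delta_r\|$.
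* The jumps larger than $\varepsilon$ contribute to $\int\|\delta_r\|^pd\lambda$ at most a finite random constant times $\sum_i(r^p+V_r(q_i))$. This is $o_{\mathbb P}(r)$ by (10).
* By Lemma 5 and (9), the supremum of the Gaussian and compensated parts has $p$-th moment at most
$$Cr\Big(\operatorname{tr}\Sigma+\int_{|z|\le\varepsilon}|z|^2\nu(dz)\Big),$$
with $C$ independent of $\varepsilon$ and $y$.

So the integral in (a) is finite and is $O_{\mathbb P}(r)$. This suffices if $\kappa=0$. If $\kappa>0$, then $\Sigma=0$, and letting $\varepsilon\to0$ shows that the integral is $o_{\mathbb P}(r)$.

(b) The expression inside the norm equals
$$r\int\rho_t\,dL+\int F(0,q)\Delta_r(q,ty)\,d(L-L^\circ).$$
By (9) and Lemma 5, $\mathbb E\|\int\rho_t\,dL^\circ\|\to0$ uniformly in $y$. What remains involves only the jumps with $|z_i|>1$. Its contribution is at most $C\sum_i|z_i|\,(o(r)+V_r(q_i))=o_{\mathbb P}(r)$.

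(c) Decompose $L^\circ/a_r$ at level $1$. By (2) with $\tau=1$, (7) and Lemma 5, the drift, Gaussian and compensated parts contribute $O(1)$ to $\mathbb E\|Y_r(ty)\|$, uniformly in $y$.

Now let $(q_i,z_i)$ be the jumps of $L^\circ/a_r$ with $|z_i|>1$. They contribute at most $C\sum_i|z_i|v_r(q_i)$ to $\int|Y_r(y)|\,d\lambda$. Since $\theta<1$,
$$\mathbb E\Big(\sum_i|z_i|v_r(q_i)\Big)^\theta\le\int v_r^\theta\,d\pi_r\int_{|z|>1}|z|^\theta\nu_r(dz)\le C .$$
Here we used Lemma 3(a), and (2) together with Lemma 1(a) for some $\beta\in(\theta,1)$.

The same jumps contribute at most $C\sum_i|z_i|V_r(q_i)$ to $\int\|Y_r(ty)\|\,d\lambda$. In the stated cases this has bounded mean, by (7) and Lemma 1(d). ∎

Let $\mu=f\lambda$ with $f$ bounded. Lemma 6(a) shows that $Z_r$ is well defined. Put
$$\mathcal R_r(t)=\frac{Z_r(t,\mu)}{a_r}-\int\Big[D\phi(X(0))\big(Y_r(ty)+\kappa t\,Gy\big)\Big]\cdot f(y)\,\lambda(dy).$$

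**Corollary 7.** *Under the hypotheses of Theorem 1, $\mathcal R_r(1)\to0$ in probability. Under those of Theorem 2, $\|\mathcal R_r\|\to0$ in probability.*

*Proof.* Choose $p\ge2$ at least as large as the growth order of $\phi$. For each $\varepsilon>0$ there is an a.s. finite random variable $C_\varepsilon$ such that
$$|\phi(X(0)+b)-\phi(X(0))-D\phi(X(0))b|\le\varepsilon|b|+C_\varepsilon(|b|^2+|b|^p)\qquad\text{for all }b .$$
Take $b=\delta_r(t,y)$, integrate in $y$, and divide by $a_r$.

The second term is $o_{\mathbb P}(1)$ uniformly in $t$, by Lemma 6(a). By Lemma 6(b) and (c), the first term is $\varepsilon\,O_{\mathbb P}(1)$ at $t=1$. This bound is uniform in $t$ if $\alpha>1$ or $L$ has finite variation. In the remaining case of Theorem 2, $D\phi$ is locally Lipschitz, so the inequality holds with $\varepsilon=0$.

Let $\varepsilon\to0$, and use Lemma 6(b) and $r/a_r\to\kappa$ in the linear term. ∎

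## 6. Proof of Theorem 1

Replacing $\mu$ by its image under $y\mapsto ty$, we may take every time equal to $1$. Finitely many test measures have bounded densities with respect to a single $\lambda$. For bounded $f$, put
$$U_r(f)=\int Y_r(y)\cdot f(y)\,\lambda(dy),\qquad U(f)=\int Y(y)\cdot f(y)\,\lambda(dy).$$
Fix $\beta\in(\theta,1)$. By Lemma 1(a) and Lemma 3(c),
$$\log\mathbb Ee^{iU_r(f)}=\int\psi_r\big(F(0,q)^\top k_r(q)\big)d\pi_r\to\int\psi_*\big(F(0,x)^\top k(x,s)\big)d\pi=\log\mathbb Ee^{iU(f)} .$$

Let $\Gamma$ be compact and disjoint from $\partial^*A$. The part of the stochastic integral $U_r(f)$ coming from $\Gamma$ has exponent $O(\int_\Gamma v_r^\beta\,d\pi_r)$ at each fixed argument. By Lemma 3(b), this part tends to $0$ in probability. The rest of $U_r(f)$ is independent of $L^\circ|_\Gamma$. Hence
$$\mathbb E\big[\zeta e^{iU_r(f)}\big]\to\mathbb E\zeta\ \mathbb Ee^{iU(f)}\tag{11}$$
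for every bounded $\zeta$ that is measurable with respect to $L^\circ|_\Gamma$.

An increasing sequence of such sets $\Gamma$ covers almost all of $\mathbb R^d$. By $L^1$ approximation, (11) holds for all bounded $\zeta$ measurable with respect to $L^\circ$. Conditioning on $L^\circ$ extends it to all bounded $\mathcal F$-measurable $\zeta$.

Since $U_r$ is linear in $f$, any finitely many $U_r(f)$ converge jointly and $\mathcal F$-stably to the corresponding $U(f)$. In particular, they converge jointly with $D\phi(X(0))$ and $G$. Finally, with $\mathbf e_j$ the standard basis vectors,
$$\int[D\phi(X(0))Y_r(y)]\cdot f\,d\lambda=\sum_{i,j}D\phi(X(0))^{(i,j)}\,U_r(f^{(i)}\mathbf e_j).\tag{12}$$
Corollary 7 completes the proof. ∎

## 7. Proof of Theorem 2

We may assume $\mu\neq0$, and we take $\lambda$ proportional to $|\mu|$. Condition (N) is invariant under dilations of $\mu$, so it suffices to prove the estimates on $[0,1]$.

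**Step 1: a càdlàg modification.** Fix $r$ and $y$. Almost surely, $t\mapsto\delta_r(t,y)$ has one-sided limits along $\mathbb T$ everywhere. Indeed:

* The drift and large-jump parts have bounded variation, by (7).
* The compensated part is covered by Lemma 5.
* The Gaussian part has increments of variance $O(|t-s|)$ by (5), so Kolmogorov's criterion applies.

By Fubini's theorem, Lemma 6(a) and dominated convergence, $Z_r(\cdot,\mu)$ also has one-sided limits along $\mathbb T$. Since $X$ is stochastically continuous, the right limits form a càdlàg modification.

**Step 2: reduction to a linear functional.** For bounded $f$, put $U_r(t)=\int Y_r(ty)\cdot f(y)\,\lambda(dy)$ and
$$O_{r,N}=\max_{j\le N}\ \sup_{t\in J_j\cap\mathbb T}|U_r(t)-U_r(t_{j-1})| .$$
We will show that
$$\lim_{N\to\infty}\limsup_{r\downarrow0}\mathbb P(O_{r,N}>\varepsilon)=0\qquad\text{for all }\varepsilon>0.\tag{13}$$
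By Corollary 7 and (12), the same then holds for $Z_r/a_r$, which starts at $0$. This is the standard criterion for tightness with continuous limit points [JS, VI.3.26]. It remains true after conditioning on any event of positive probability. Together with Theorem 1, it proves Theorem 2.

**Step 3: a truncation depending on position.** Write $V=V_r(q)$, $V_j=V_r^{J_j}(q)$ and $e=V\wedge1$. Then $\sum_jV_j=V$ and, by (7), $\int V_j\,d\pi_r\le C/N$.

For $t\in J_j\cap\mathbb T$, the increment $U_r(t)-U_r(t_{j-1})$ is the integral against $L^\circ/a_r$ of a kernel $g_t^j$ satisfying
$$[g^j]\le CV_j,\qquad\|g^j\|\le C(V_j\wedge1)\le Ce .$$
These kernels vanish where $V=0$. Fix $K>0$. On $\{V>0\}$, use the Lévy–Itô decomposition at the level $\tau(q)=K/e(q)$.

By Lemma 1, (U) holds in every case of the theorem. With (1), it gives $h_r(1/\tau)\le C(1+1/K)^2e$. So (2) yields
$$\nu_r(|z|>\tau)\le C_Ke,\qquad|\gamma_r(\tau)|\le C_K,\qquad\operatorname{tr}\Sigma_r+\int_{|z|\le\tau}|z|^2\nu_r(dz)\le\frac{C(1+K)^2}e,\tag{14}$$
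where $C$ does not depend on $K$.

*Drift.* It contributes at most $C_K/N$ to $O_{r,N}$.

*Large jumps.* We have $\tau\ge K$ and $\pi_r(V>\eta)\le C/\eta$. So, for $\eta<1$, the probability of a jump with $V(q)>0$ and $|z|>\tau(q)$ is at most
$$\frac C\eta\,\nu_r(|z|>K)+C(1+1/K)^2\int_{\{V\le\eta\}}V\,d\pi_r .$$
Let $b(K)$ be the upper limit of this probability as $r\downarrow0$. Convergence of infinitely divisible laws gives $\limsup_r\nu_r(|z|>K)\le\nu_*(|z|\ge K)$ [Sa, Theorem 8.7]. By Lemma 4(a), it follows that $b(K)\to0$ as $K\to\infty$. If $\nu_*=0$, it follows that $b(K)=0$ for every $K>0$.

*Gaussian and compensated parts.* Call their sum $I^j$ on $J_j$. By (14),
$$\int_{|z|\le\tau}|z|^4\nu_r(dz)\le CK^2(1+K)^2e^{-3}.$$
Apply Lemma 5 with $p=4$. Its proof shows that the white noise needs only the term $\mathcal Q^{2}$. We get
$$\sum_j\mathbb E\|I^j\|^4\le C_K\sum_j\Big(\int V_j\,d\pi_r\Big)^2+CK^2(1+K)^2\int e^{-3}\sum_j(V_j\wedge1)^4\,d\pi_r .$$
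The first term is at most $C_K/N$. For the second, put $W=\max_j(V_j\wedge1)\le e$. Since $V=e+(V-1)^+$,
$$e^{-3}\sum_j(V_j\wedge1)^4\le(W/e)^3V\le W+(V-1)^+ .$$
By Lemma 4, the upper limit of the last integral is at most $\omega_N$.

**Step 4: conclusion.** Markov's inequality now gives, for every $K>0$,
$$\limsup_{N\to\infty}\limsup_{r\downarrow0}\mathbb P(O_{r,N}>\varepsilon)\le b(K)+C\varepsilon^{-4}K^2(1+K)^2\limsup_{N\to\infty}\omega_N .$$
If (N) holds, then $\omega_N\to0$, and we let $K\to\infty$. If $\nu_*=0$, then $b\equiv0$ and $\omega_N$ is bounded, and we let $K\to0$. In both cases (13) follows. ∎

## 8. Proof of Theorem 3

Let $\mu=\mu_{\mathfrak D}$, which has total mass $0$. Then $Z_r(1,\mu)=\int\Phi_r\cdot dL$, where
$$\Phi_r(q)=\int1_A(q-ry)F(ry,q)^\top\mu(dy).$$
Put $k_r(q)=\int1_A(q-ry)\,\mu(dy)$. Both $\Phi_r$ and $k_r$ are uniformly bounded and vanish outside a fixed ball, and
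$$|\Phi_r(q)-F(0,q)^\top k_r(q)|\le Cr.\tag{15}$$
Moreover, $k_r$ vanishes at distance more than $Cr$ from $\partial A$.

### Part (a)

Since $\xi_*$ is stable and not concentrated on a hyperplane, $-\operatorname{Re}\psi_*(w)>0$ for all $w\neq0$. So $-\operatorname{Re}\psi_r\ge c>0$ on $\{1\le|w|\le2\}$ for small $r$. For $0<|w|\le1$, apply subadditivity of $(-\operatorname{Re}\psi_r)^{1/2}$ to $\lceil1/|w|\rceil w$. This gives
$$-\operatorname{Re}\psi_r(w)\ge c|w|^2/4 .$$

By tightness there is $u>0$ such that, for small $r$, $|u\Phi_r|\le1$ and $|\mathbb Ee^{iuZ_r(1,\mu)/a_r}|\ge\frac12$. Since $\operatorname{Re}\psi\le\operatorname{Re}\psi^\circ$,
$$\frac{cu^2}{4r}\int|\Phi_r|^2dq\le\int-\operatorname{Re}\psi_r(u\Phi_r)\,d\pi_r\le\log2 .$$
The matrix $F(0,q)^\top$ is uniformly injective near the compact set $\partial A$. So (15) gives $\int|k_r|^2dq\le Cr$.

We finish with a Fourier argument; compare the characterisation of finite perimeter in [BG]. By the divergence theorem,
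$$\widehat{k_r}(\zeta)=-ir\zeta\,\widehat{1_{\mathfrak D}}(r\zeta)\,\widehat{1_A}(\zeta).$$
Since $\widehat{1_{\mathfrak D}}$ is continuous and nonzero at $0$, Plancherel's theorem gives
$$\int_{|\zeta|\le T}|\zeta|^2|\widehat{1_A}(\zeta)|^2d\zeta\le CT\qquad\text{for all large }T .$$
Summing over dyadic shells gives $\int_{|\zeta|>T}|\widehat{1_A}|^2\le C/T$. Taking $T=1/|y|$, we obtain for small $y$
$$\int|1_A(q-y)-1_A(q)|\,dq=\int|1_A(q-y)-1_A(q)|^2dq\le C\int\big(1\wedge|y|^2|\zeta|^2\big)|\widehat{1_A}|^2d\zeta\le C|y| .$$
The difference quotients of $1_A$ are thus bounded in $L^1$. Hence $1_A$ has bounded variation, that is, $A$ has finite perimeter. ∎

### Part (b)

Take $A=[0,1]\times[0,\ell]^{d-1}$ with $\ell\in\{1,\dots,d\}$. Take $F(p,q)=g(p_1,q_1)\,\mathbf e_1w^\top$, with $g$ smooth and $w\in\mathbb R^m$. Only the two faces of $\mathfrak D$ normal to $\mathbf e_1$ contribute, and
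$$\Phi_r(q)=\Big[g(\tfrac r2,q_1)1_{[0,1]}(q_1-\tfrac r2)-g(-\tfrac r2,q_1)1_{[0,1]}(q_1+\tfrac r2)\Big]\prod_{i=2}^dT_r(q_i)\;w,$$
where $T_r(s)=\int_{-1/2}^{1/2}1_{[0,\ell]}(s-ry)\,dy$. The function $T_r$ is a trapezoid. The image of Lebesgue measure under it, restricted to $(0,1]$, is $(\ell-r)\delta_1+2r\,du$.

*Convergence of $\xi_r/a_r$.* Let $g$ depend only on $q_1$, with $g=0$ near $0$ and $g=1$ near $1$. For small $r$ the bracket is the indicator of an interval of length $r$. So, for $c\in\mathbb R$,
$$\log\mathbb Ee^{icZ_r(1,\mu)/a_r}=r\int_{(0,1]^{d-1}}\psi\Big(\frac{c\,u_2\cdots u_d\,w}{a_r}\Big)\prod_{i=2}^d\big((\ell-r)\delta_1(du_i)+2r\,du_i\big).$$
The right side is a polynomial in $\ell$ of degree at most $d-1$. Its coefficient of $\ell^{d-1}$ is $r\psi(cw/a_r)$, and this coefficient is a fixed linear combination of the values at $\ell=1,\dots,d$.

When infinitely divisible laws converge, so do their exponents. Hence $r\psi(cw/a_r)$ converges, for each $w$, to a continuous function of $c$. By Lévy's continuity theorem and the Cramér–Wold device, $\xi_r/a_r$ converges in law to some $\xi_*$.

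*Convergence of $r/a_r$.* Since some limit is nonzero, there is $w$ with $w\cdot L\not\equiv0$. Take $g=p_1\chi(q_1)$, where $\chi\ge0$ is smooth, nonzero and supported in $(0,1)$. For small $r$ the bracket equals $r\chi(q_1)$. Therefore
$$Z_r(1,\mu)/r\to S:=\int_A\chi(q_1)\,w\cdot L(dq)\quad\text{in probability},$$
and $S$ is not a.s. zero.

Since $(r/a_r)\,Z_r(1,\mu)/r$ converges in law, $r/a_r$ is bounded. Any two of its limit points $\kappa,\kappa'\ge0$ satisfy $\kappa S\overset d=\kappa'S$, so they are equal. Thus $r/a_r\to\kappa<\infty$.

*Non-triviality.* Suppose that $\kappa=0$ and $\xi_*=0$, and take any box $A$ and any smooth $F$. The kernel $F(0,q)^\top k_r$ is bounded and supported on a set of volume $O(r)$. Since $r\psi(\cdot/a_r)\to0$ locally uniformly, its integral against $L$ is $o_{\mathbb P}(a_r)$. By (15), the rest of $Z_r(1,\mu)$ is $O_{\mathbb P}(r)=o_{\mathbb P}(a_r)$. So every limit is $0$, contrary to the hypothesis. Hence (D) holds. ∎

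**Remark.** Assume (D), and take the first choice of $g$ above with $\ell=1$. Then $G=0$, and $Z(t,\mu_{\mathfrak D})$ is the value of $w\cdot\Lambda$ on the product of the face $\{q_1=1\}$ with $[-t/2,t/2)$. This is a Lévy process in $t$. It has jumps for suitable $w$ whenever $\nu_*\ne0$. So Theorem 2 fails if both $\nu_*=0$ and (N) are dropped.
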